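# Quantum Mechanics on Noncommutative Locally Symmetric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectrum of a charged particle in a constant magnetic field on compact quotients of noncommutative $G/K$, for any semisimple group $G$ without compact factors and any discrete series. We give a necessary and sufficient condition for states to exist, and express the spectrum through automorphic representations. The Hamiltonian is bounded below exactly when every simple factor of $G$ is Hermitian and carries holomorphic or antiholomorphic representations, matched to the value of the field. For simple $G$ this leaves two phases. Below the critical field the Hamiltonian is unitarily equivalent to a commutative magnetic Hamiltonian. Above it there are only Landau levels, whose energies and degeneracies we compute. The full spectrum on noncommutative Riemann surfaces is the lowest-dimensional case.

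## 1 Introduction

The Landau problem is a basic probe of a noncommutative space. It has been solved on the plane and the sphere [1], on the torus [2] and on $AdS_2$ [3,4]. Morariu and Polychronakos [4] defined it on a surface of genus $\mathsf g$ by gauging a Fuchsian group. Their wavefunctions are operators from the discrete series $\mathcal D_j^+$ to $\mathcal D_s^\pm$, and their main result is that consistency requires $(2\mathsf g-2)(\pm s-j)\in\mathbb Z$. They left the spectrum on the surface open, and proposed that the construction extends to $G/K$ for every real semisimple $G$.

Several related results are known. On the covering space the holomorphic case amounts to the tensor product decompositions of Repka and of Jakobsen and Vergne [5]. A recent physical treatment of these decompositions in two dimensions leaves higher genus and higher rank open [6]. Finite matrix regularizations of compact surfaces recover the Laplace spectrum in the large matrix limit [7].

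The closest work on quotients concerns the algebra of invariant operators. Rădulescu [8] studied it for Fuchsian groups using the Berezin transform. Yang [9] treated holomorphic discrete series of any rank, constructed the trace, and proved that Toeplitz operators generate the algebra. The uncharged case of our sub-critical result is implicit in these papers, and we borrow their use of symbols and Toeplitz operators. The over-critical phase has an analogue in the theory of holomorphic functions on quotients of a product of two balls [10].

In this paper we solve the problem for general $G$, with $U(N)$ boundary conditions and without assuming holomorphic representations. Section 2 sets up the model. In Section 3 we derive the quantization condition and show that the Hamiltonian is essentially self-adjoint with pure point spectrum, given by (12) and (13). In Section 4 we evaluate this spectrum in the sub-critical and over-critical phases, with the results (15), (16), (18) and (19).

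In Section 5 we show that the quantization condition is sufficient and that these two phases are the only stable ones. Thus the extension proposed in [4] exists for all discrete series, but it has no ground state unless $G/K$ is Hermitian. To our knowledge this classification, the general spectral formula and the spectra of the charged particle in higher dimensions are new. The last section lists some remaining questions.

## 2 Gauge theory on noncommutative $G/K$

Let $G$ be a connected, simply connected semisimple Lie group without compact factors. Let $Z$ be its center and $\bar G=G/Z$. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the Cartan decomposition, and let $K\supset Z$ be the connected subgroup with algebra $\mathfrak k$. Integrals without a specified domain are over $\bar G$, and inner products are antilinear in the first entry. Standard facts of representation theory are taken from [11].

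We write formulas for one simple factor, and add an index $i$ when several factors are involved. Indices of a basis $e_a$ are raised with a positive multiple $\eta$ of the Killing form. For an irreducible unitary representation $\sigma$, we denote by $c(\sigma)$ the value of the Casimir $\eta^{ab}(ie_a)(ie_b)$.

Fix a discrete series representation $\pi$ on a Hilbert space $V$. It has hermitian generators $R_a=i\pi(e_a)$, Casimir $c$, central character $\varepsilon$ and formal degree $d$, with

$$\int \pi(g)|u_1\rangle\langle u_2|\pi(g)^{-1}\,dg=d^{-1}\langle u_2,u_1\rangle\,\mathbf 1 . \tag{1}$$

The noncommutative coordinates are $x_a=(\theta/r)R_a$. There is a reason to start from the discrete series. For a simple group with finite center, any other irreducible unitary representation stays irreducible on a lattice [12], so the quotient would have no nonconstant functions.

As in [4], a constant magnetic field $B$ is described by covariant coordinates $X_a=\gamma(\theta/r)R'_a$, with $\gamma=1-\theta B\neq0$. The $R'_a$ generate a second irreducible unitary representation $\pi'$ on $V'$, whose data carry primes. A charged field is an operator $\psi$ from $V$ to $V'$. Covariant derivatives and magnetic translations act by

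$$iD_a\psi=\tfrac1r(\gamma R'_a\psi-\psi R_a),\qquad J_a\psi=R'_a\psi-\psi R_a .$$

Hence

$$J^2\psi=(c+c')\psi-2R'^a\psi R_a , \tag{2}$$

which we read as a sesquilinear form on smooth vectors. The Hamiltonian $H=-\frac12D^2$ is

$$H=\frac{\gamma}{2r^2}J^2+E_*,\qquad E_*=\frac{(1-\gamma)(c-\gamma c')}{2r^2}. \tag{3}$$

For several factors we add these expressions, each with its own $\gamma_i$ and $r_i$.

The constraints $x^2=X^2=-r^2$ of [4] say that $\gamma^2c'=c=-r^4/\theta^2$, and give $E_*=B^2r^2/2\gamma$. Our results hold whether or not they are imposed.

## 3 Quantum mechanics on the compact quotient

Let $\bar\Gamma\subset\bar G$ be a cocompact lattice, $\Gamma$ its preimage in $G$, and $M=\Gamma\backslash G/K$. The boundary condition is an irreducible unitary representation $\omega$ of $\Gamma$ on $W=\mathbb C^N$. For $N=1$ it specifies the vacuum angles. Put $U=\omega\otimes\pi'$, and let $\mathcal F$ be the space of bounded operators $\psi:V\to W\otimes V'$ with

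$$U(\delta)\,\psi=\psi\,\pi(\delta),\qquad \delta\in\Gamma . \tag{4}$$

The physical Hilbert space $\mathcal H$ is the completion of $\mathcal F$ in the norm

$$\|\psi\|^2=\int_{\Gamma\backslash G}\|\psi\,\pi(g)v\|^2\,dg,\qquad \|v\|=1 . \tag{5}$$

By Schur's lemma this is independent of $v$. By (1), $d\|\psi\|^2$ is the trace of $\psi^\dagger\psi$ per fundamental domain. We define $H$ on those $\psi\in\mathcal F$ for which the forms $J_i^2\psi$ are bounded. These forms again satisfy (4), because $\eta$ is invariant.

We will use a standard Bessel bound (see also [13]). For every smooth vector $u\in V$,

$$\sum_{\delta\in\bar\Gamma}|\langle v,\pi(\delta g)u\rangle|^2\le C_u\|v\|^2\qquad\text{for all } v\in V,\ g\in G. \tag{6}$$

To see this, recall from the Dixmier–Malliavin theorem that $u$ is a finite sum of vectors $\int_G\phi(y)\pi(y)u_0\,dy$ with $\phi\in C_c^\infty(G)$. For each such vector, the term labeled by $\delta$ is bounded by a constant times the integral of $|\langle v,\pi(y)u_0\rangle|^2$ over $\delta g\,\mathrm{supp}\,\phi$. We may take $g$ in a fixed compact set, so these sets overlap with uniformly bounded multiplicity. Then (1) gives (6).

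Suppose that $\mathcal F$ contains some $\psi\ne0$. Taking $\delta\in Z$ in (4) gives the quantization condition

$$\omega(z)=\varepsilon(z)\,\overline{\varepsilon'(z)},\qquad z\in Z . \tag{7}$$

There is a second condition. Choose a smooth $u$ with $\psi u\neq0$. By (4) and (6),

$$\sum_\delta|\langle\zeta,U(\delta)\psi u\rangle|^2\le C\|\zeta\|^2\qquad\text{for all }\zeta\in W\otimes V' .$$

Take $\zeta=e\otimes v'$ and sum over an orthonormal basis of vectors $e\in W$. This removes $\omega$, and shows that a nonzero component $u'\in V'$ of $\psi u$ satisfies $\sum_\delta|\langle v',\pi'(\delta)u'\rangle|^2\le NC\|v'\|^2$. Replace $v'$ by $\pi'(g)^{-1}v'$ and integrate over $G/\Gamma$. The matrix coefficients of $u'$ are then square integrable, so $\pi'$ also belongs to the discrete series.

We assume both conditions from now on. Their sufficiency is proved in Section 5.

Let $L^2_\omega$ be the space of $W$-valued functions on $G$ with $f(\delta g)=\omega(\delta)f(g)$, square integrable over $\Gamma\backslash G$. The group acts by right translations. Since the quotient is compact, $L^2_\omega$ is a direct sum of irreducible representations $\sigma$ with finite multiplicities $m_\omega(\sigma)$. Denote the isotypic components by $L_\sigma$.

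To $\psi\in\mathcal F$ we associate the map $I_\psi:V\to L^2_\omega\otimes V'$ defined by

$$(I_\psi v)(g)=\pi'(g)^{-1}\psi\,\pi(g)v . \tag{8}$$

It intertwines the actions of the whole group $G$. Such intertwiners form a Hilbert space with inner product $\langle I,\tilde I\rangle=\langle Iv,\tilde Iv\rangle$, for any unit $v$. By (5), the map $\psi\mapsto I_\psi$ is isometric. We now show that its image is dense.

Let $\sigma$ be any unitary representation, on a space $V_\sigma$, with central character $\varepsilon\bar\varepsilon'$. For $f\in V_\sigma$, $u'\in V'$ and $u\in V$, define

$$I_{f,u',u}\,v=\int\langle\pi(g)u,v\rangle\;\sigma(g)f\otimes\pi'(g)u'\,dg . \tag{9}$$

This converges weakly to a bounded operator. Indeed, write $\xi=\sum_k f_k\otimes v'_k$ with $f_k$ orthonormal. Then

$$|\langle\xi,\sigma(g)f\otimes\pi'(g)u'\rangle|^2\le\|f\|^2\sum_k|\langle v'_k,\pi'(g)u'\rangle|^2 ,$$

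and the right side has integral $\|f\|^2\|u'\|^2\|\xi\|^2/d'$.

Invariance of the measure shows that (9) intertwines $\pi$ with $\sigma\otimes\pi'$. For any other intertwiner $I$, moving $I$ through the group action and applying (1) gives

$$\langle I,I_{f,u',u}\rangle=d^{-1}\langle Iu,f\otimes u'\rangle . \tag{10}$$

Thus the operators (9) span a dense subspace of intertwiners, even if $f,u',u$ are restricted to dense subspaces.

Apply this to $L^2_\omega$, with $f$ a smooth vector in some $L_\sigma$. Then $f$ is a bounded function, and a change of variable in (9) shows that $I_{f,u',u}=I_T$, where

$$T=\int f(g)\otimes\pi'(g)|u'\rangle\langle u|\pi(g)^{-1}\,dg . \tag{11}$$

This Toeplitz operator is bounded by (1) and the Schwarz inequality, and it satisfies (4). Density follows.

It remains to identify $H$. For smooth $v,v'$, consider the smooth $W$-valued function

$$F_\psi(g)=\langle v',\pi'(g)^{-1}\psi\,\pi(g)v\rangle .$$

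Differentiating twice on the right shows that the Casimir of $L^2_\omega$ sends $F_\psi$ to $F_{J^2\psi}$. For the operator (11) we have $F_T\in L_\sigma$, so evaluation at $g=1$ gives $J^2T=c(\sigma)T$.

For any $\psi$ in the domain of $H$, take $u,u'$ smooth in (10) and integrate by parts on $\Gamma\backslash G$. This gives $\langle J^2\psi,T\rangle=c(\sigma)\langle\psi,T\rangle$. So $H$ is a restriction of a diagonal self-adjoint operator, and its domain contains a complete set of eigenvectors. We have proved the following.

*The Hamiltonian is essentially self-adjoint with pure point spectrum. The Hilbert space is*

$$\mathcal H=\bigoplus_\sigma\mathbb C^{m_\omega(\sigma)}\otimes\mathrm{Hom}_G(\pi,\sigma\otimes\pi'), \tag{12}$$

*and on the summand labeled by $\sigma=\otimes_i\sigma_i$ the energy is*

$$E(\sigma)=E_*+\sum_i\frac{\gamma_i}{2r_i^2}\,c(\sigma_i). \tag{13}$$

The multiplicity $\mathcal N(\sigma)=\dim\mathrm{Hom}_G(\pi,\sigma\otimes\pi')$ does not depend on the lattice. It is the product of the corresponding multiplicities for the simple factors.

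## 4 Spectrum in the two phases

We now compute $\mathcal N(\sigma)$ for a simple Hermitian group. Then $G/K$ is a bounded domain $\mathbb D\subset\mathbb C^n$, and $\mathfrak p_{\mathbb C}=\mathfrak p^+\oplus\mathfrak p^-$. We take the roots $\beta$ of $\mathfrak p^+$ to be positive. Let $\rho_c$ and $\rho_n$ be the half sums of the positive compact and noncompact roots, and put $\rho=\rho_c+\rho_n$. The nonnegative Casimir of $K$ is denoted by $C_K$.

A holomorphic discrete series is generated by an irreducible $K$-module $V_0$ annihilated by $\mathfrak p^-$. Its $K$-finite vectors form $S(\mathfrak p^+)\otimes V_0$. If $\lambda$ is the highest weight of $V_0$, then [11]

$$\Lambda=\lambda+\rho_c-\rho_n,\qquad (\Lambda,\beta)>0\ \text{ for all }\beta,\qquad c=|\rho|^2-|\Lambda|^2 . \tag{14}$$

The space $V$ is a weighted $L^2$ space of holomorphic $V_0$-valued functions on $\mathbb D$, and is stable under multiplication by polynomials $q$. If $P_0$ projects onto $V_0$ and $\hat v(g)=P_0\pi(g)^{-1}v$, then $\widehat{qv}(g)=q(g\cdot0)\hat v(g)$.

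Antiholomorphic discrete series are the complex conjugates of these. Reversing the complex structure if necessary, we take $\pi$ holomorphic.

### The sub-critical phase

Let $\pi'$ be holomorphic as well. We claim that, for irreducible $\sigma$, the map

$$S:\mathrm{Hom}_G(\pi,\sigma\otimes\pi')\to\mathrm{Hom}_K(V_0,V_\sigma\otimes V'_0),\qquad SI=(1\otimes P'_0)\,I|_{V_0},$$

is bijective. Its target is finite dimensional.

Suppose $SI=0$ and let $u\in V_0$. The vector $Iu$ is annihilated by $\mathfrak p^-$. For $Y\in\mathfrak p^+$ and smooth $f,v'$, this means

$$\langle f\otimes Yv',Iu\rangle=-\langle Yf\otimes v',Iu\rangle .$$

By induction, $Iu$ is orthogonal to $V_\sigma\otimes(\mathfrak p^+)^kV'_0$ for every $k$. Hence $I=0$.

Next suppose that $\phi$ is orthogonal to the image of $S$ in the Hilbert–Schmidt inner product. The intertwiner

$$I_\phi v=\int(\sigma\otimes\pi')(g)\,\phi\,\hat v(g)\,dg$$

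is a finite sum of operators (9). By (10), $d\langle I_\phi,I_\phi\rangle=\langle SI_\phi,\phi\rangle=0$. Therefore

$$\int\big\langle\sigma(g)^{-1}f\otimes\hat v'(g),\ \phi\,\hat v(g)\big\rangle\,dg=0$$

for all $f,v',v$. The integrand is a continuous integrable function of $g\cdot0\in\mathbb D$. Replacing $v,v'$ by $qv,q'v'$ shows that all its moments vanish. Since $\mathbb D$ is bounded, the Stone–Weierstrass theorem implies that the integrand vanishes identically. At $g=1$ we get $\phi=0$, which proves the claim.

Consequently $m_\omega(\sigma)\mathcal N(\sigma)$ is the dimension of the $K$-invariants in $L_\sigma\otimes\mathrm{Hom}(V_0,V'_0)$. Together these spaces make up the $L^2$ sections of the bundle on $M$ with fiber $W\otimes\mathrm{Hom}(V_0,V'_0)$. Here $M$ is an orbifold if $\bar\Gamma$ has torsion. On these sections the Casimir equals $\nabla^\dagger\nabla-C_K$, where $\nabla$ is the invariant connection and the metric is induced by $\eta$. We conclude:

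*If $\pi$ and $\pi'$ are both holomorphic, there is a unitary equivalence*

$$H\simeq\frac{\gamma}{2r^2}\big(\nabla^\dagger\nabla-C_K\big)+E_* . \tag{15}$$

In particular $J^2$ is bounded below. We call this case sub-critical when $\gamma>0$. The equivalence is exact at finite $\theta$ and includes all degeneracies.

### The over-critical phase

Now let $\pi'$ be antiholomorphic. Then $\pi\otimes\bar\pi'$ is a direct sum of holomorphic discrete series $\sigma_\tau$ [5]. Their lowest $K$-types $\tau$ run, with multiplicity, over the constituents of $S(\mathfrak p^+)\otimes V_0\otimes\bar V'_0$. Here $\bar V'_0$ is the lowest $K$-type of $\bar\pi'$. We claim that $\mathcal N(\sigma)$ is the multiplicity of $\sigma$ in this sum.

An intertwiner $I$ determines an equivariant map $v\otimes\bar v'\mapsto(1\otimes\langle v'|)Iv$, which vanishes only if $I=0$. On $K$-finite vectors it is a $(\mathfrak g,K)$-map to $\sigma$. Its domain there is the algebraic direct sum of the $K$-finite parts of the $\sigma_\tau$. So $\mathcal N(\sigma)$ is at most the stated multiplicity.

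Conversely, an embedding of $\sigma$ in $\pi\otimes\bar\pi'$ assigns to each $f\in V_\sigma$ a Hilbert–Schmidt operator $A_f:V'\to V$, with $A_{\sigma(g)f}=\pi(g)A_f\pi'(g)^{-1}$. For an orthonormal basis $f_k$, set $Iv=\sum_kf_k\otimes A_{f_k}^\dagger v$. Apply (1) first to $\sigma$ and then to $\pi$. For any unit vector $f$ we obtain

$$\|Iv\|^2=d_\sigma\int\|A_f^\dagger\pi(g)^{-1}v\|^2\,dg=\frac{d_\sigma}{d}\,\|A_f\|_{HS}^2\,\|v\|^2 .$$

Thus $I$ is a bounded intertwiner. Independent embeddings give independent intertwiners, and the claim follows.

Let $\Lambda_\tau$ be the parameter (14) of $\sigma_\tau$. By (12) and (13), the whole spectrum consists of the levels

$$E_\tau=E_*-\frac{\gamma}{2r^2}\big(|\Lambda_\tau|^2-|\rho|^2\big), \tag{16}$$

each occurring $m_\omega(\sigma_\tau)$ times. The component of $\Lambda_\tau$ along the center of $\mathfrak k$ grows with the degree in $S(\mathfrak p^+)$. Hence $J^2$ is bounded above, and $c(\sigma_\tau)\to-\infty$. We call this case over-critical when $\gamma<0$.

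To count the states, assume that $\bar\Gamma$ is torsion free. Complex conjugation identifies $\mathrm{Hom}_G(\sigma_\tau,L^2_\omega)$ with the holomorphic sections of the bundle $\mathcal E_\tau$ on $M$ with fiber $\bar W\otimes\tau$. Formulas for such dimensions go back to Hirzebruch and Langlands [14]. We need to check that the Riemann–Roch number is exact for every level, however small the weights.

The curvature of a homogeneous bundle with fiber $F$ is given by the action of $[\mathfrak p,\mathfrak p]\subset\mathfrak k$ on $F$. As a hermitian operator on $\mathfrak p^-\otimes F$, it is a positive multiple of

$$C_K(F)+C_K(\mathfrak p^-)-C_K(\mathfrak p^-\otimes F).$$

The canonical bundle $\mathcal K_M$ has weight $2\rho_n$, and $C_K(\mathfrak p^-)=2(\rho_n,\beta)$. If $\tau$ has highest weight $\lambda$ and $F=\tau\otimes\mathcal K_M^{-1}$, the constituents of $\mathfrak p^-\otimes F$ have highest weights of the form $\lambda-2\rho_n-\beta$. The corresponding eigenvalues are

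$$2(\Lambda_\tau,\beta)-|\beta|^2 . \tag{17}$$

These are positive. To see it, write $\lambda=\lambda_0+\lambda_1+\sum\beta'$. Here $\lambda_0$ is the highest weight of $V_0$, $\lambda_1$ is a weight of $\bar V'_0$, and the $\beta'$ are roots of $\mathfrak p^+$. We have $(\lambda_0+\rho_c-\rho_n,\beta)>0$ by (14), and $(\beta',\beta)\ge0$ because $\mathfrak p^+$ is abelian.

Let $\beta_-$ be the antidominant conjugate of $\beta$ under the Weyl group of $K$, and let $\lambda_1^{\max}$ be the highest weight of $\bar V'_0$. Condition (14) for $\bar\pi'$ gives

$$(\lambda_1,\beta)\ge(\lambda_1^{\max},\beta_-)>(\rho_n-\rho_c,\beta_-)\ge(\rho_n,\beta_-)\ge\tfrac12|\beta|^2 .$$

Adding these inequalities proves that (17) is positive.

The factor $\bar W$ is flat, so $\mathcal E_\tau\otimes\mathcal K_M^{-1}$ is Nakano positive. By Nakano's theorem [15], $H^k(M,\mathcal E_\tau)=0$ for $k>0$. Riemann–Roch and Hirzebruch's proportionality formula [14] now give

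$$m_\omega(\sigma_\tau)=N\,\chi(M,\mathcal K_M)\prod_{\alpha>0}\frac{(\Lambda_\tau,\alpha)}{(\rho,\alpha)}, \tag{18}$$

where $\chi$ is the holomorphic Euler characteristic. The proportionality formula is usually stated for integral weights. It extends to real central weights because the Riemann–Roch integral and the right side of (18) are both polynomial in that weight.

### Abelian magnetic fields

The direct analogue of [4] has one-dimensional $V_0$ and $V'_0$. Let $\mathbb D$ have rank $\ell$, root multiplicity $a$ and genus $p$ in the sense of [16]. Normalize long roots to unit length. Then $\pi$ has weight $2\nu\rho_n/p$, and $\pi'$ has weight $\pm2\mu\rho_n/p$, with $\nu,\mu>p-1$. In (15), $C_K$ is the constant $n(\mu-\nu)^2/2p$.

For $N=1$ and torsion-free $\bar\Gamma$, a solution of (7) is the same as a way of descending the homogeneous line bundle of weight $\pm\mu-\nu$, with its connection, to $M$. By the integrality criterion for curvature forms, this is possible exactly when

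$$\frac{\pm\mu-\nu}{p}\,c_1(\mathcal K_M)\ \text{ is an integral class.}$$

The constituents of $S(\mathfrak p^+)$ occur once each. Their highest weights are $\sum_km_k\beta_k$, where $m_1\ge\dots\ge m_\ell\ge0$ are integers and the $\beta_k$ are strongly orthogonal long roots with $2(\rho,\beta_k)=p-1-a(k-1)$ [16]. We also have $(\rho_n,\beta)=p/4$ and $|\rho_n|^2=np/8$. With $\kappa=\nu+\mu$, the over-critical levels (16) become

$$E_{\mathbf m}=E_*+\frac{|\gamma|}{2r^2}\Big[\frac{n}{2p}\kappa(\kappa-p)+\sum_{k=1}^{\ell}m_k\big(m_k+\kappa-1-a(k-1)\big)\Big]. \tag{19}$$

Degeneracies add when two partitions have the same energy. For a quotient of the complex ball, $\ell=1$ and $p=n+1$, and (18) reads

$$N\,\chi(M,\mathcal K_M)\binom{m+n-1}{m}\frac{\kappa+2m-1}{n!}\prod_{k=2}^{n}(\kappa+m-k).$$

For a Riemann surface, $n=1$, $\nu=2j$ and $\mu=2s$, and the integrality condition is the one found in [4]. The spectrum left open there is as follows.

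For $B>1/\theta$, the $m$-th level has $J^2=k(1-k)$ with $k=s+j+m$. Its degeneracy is $N(\mathsf g-1)(2k-1)$, and there are no other states.

For $B<1/\theta$, the operator $J^2$ is equivalent to $\nabla^\dagger\nabla-(s-j)^2$ on a bundle of rank $N$ and degree $2N(\mathsf g-1)(s-j)$, over the commutative surface of curvature $-1$. This accounts for the Landau levels, the principal series states and the complementary series states together.

## 5 Existence and stability

We return to general $G$, with arbitrary discrete series $\pi,\pi'$ satisfying (7).

First suppose that every factor is sub-critical or over-critical. By Section 4, each term of (13) is bounded below on the $\sigma$ that occur. Below a given energy, therefore, all the $c(\sigma_i)$ are bounded and only finitely many $\sigma_i$ occur in the over-critical factors. Each such $\sigma$ contains a $K$-type from a fixed finite list. The total Casimir plus $2C_K$ is elliptic on the compact space $\Gamma\backslash G$, so there are only finitely many such $\sigma$. Their multiplicities $\mathcal N(\sigma)$ are finite. Hence $H$ is bounded below with compact resolvent.

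For the converse we use trial states in which $X$ stays localized while $x$ moves to infinity. For smooth $\xi\in W\otimes V'$ and $u\in V$, form the Poincaré series

$$\Theta(\xi,u)=\sum_{\delta\in\bar\Gamma}U(\delta)|\xi\rangle\langle u|\pi(\delta)^{-1}.$$

The summands are well defined by (7), and the sum is bounded by (6) for $\pi$ and $\pi'$. Thus $\Theta(\xi,u)\in\mathcal F$. It lies in the domain of $H$, because (2) gives

$$J^2\Theta(\xi,u)=(c+c')\,\Theta(\xi,u)-2\,\Theta(R'^a\xi,R_au). \tag{20}$$

Unfolding the integral (5) and using (1), we find $\langle\psi,\Theta(\xi,u)\rangle=d^{-1}\langle\psi u,\xi\rangle$.

Choose $A\in\mathfrak p$ with a nonzero component in every simple factor. In an eigenbasis of $\mathrm{ad}\,A$, conjugation by $e^{tA}$ multiplies the matrix entries of $\mathrm{Ad}(h)$ by real exponentials. So, as $t\to\infty$, the element $e^{-tA}he^{tA}$ tends to infinity in $\bar G$ unless certain entries vanish. The exceptional $h$ form a closed subgroup $P_A$, which contains no simple factor.

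For $1\ne\delta\in\bar\Gamma$, the set of $g$ with $g^{-1}\delta g\in P_A$ is real analytic. It is a proper subset, since the normal subgroup generated by $\delta$ contains a simple factor. It therefore has measure zero. Fix $g$ outside these countably many sets, and put

$$g_t=ge^{tA},\qquad \Theta_t(\xi,u)=\Theta\big(\pi'(g)\xi,\ \pi(g_t)u\big).$$

Then

$$d\,\langle\Theta_t(\xi,u),\Theta_t(\xi_1,u_1)\rangle=\sum_{\delta\in\bar\Gamma}\langle\omega(\delta)\otimes\pi'(g^{-1}\delta g)\,\xi,\xi_1\rangle\,\langle u_1,\pi(g_t^{-1}\delta g_t)u\rangle .$$

By (6), the first factor is a fixed square summable sequence, and the second is bounded in $\ell^2$ uniformly in $t$. For each $\delta\ne1$ the second factor tends to zero, since discrete series coefficients vanish at infinity. Only the identity term survives:

$$d\,\langle\Theta_t(\xi,u),\Theta_t(\xi_1,u_1)\rangle\longrightarrow\langle\xi,\xi_1\rangle\langle u_1,u\rangle . \tag{21}$$

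In particular $\mathcal F\ne0$. Together with Section 3, this proves:

*Nonzero states exist if and only if $\pi'$ belongs to the discrete series and (7) holds.*

Now single out a factor $\mathfrak g_i$, and choose its basis so that $\pi(e^{-tA})R_b\pi(e^{tA})=e^{w_bt}R_b$. Let $w>0$ be the largest $w_b$. Rescale the component of $A$ in $\mathfrak g_i$ so that $w$ exceeds the corresponding exponents of all other factors, and choose $g$ for this $A$.

Take $\xi=e\otimes u'$, with $e,u',u$ of unit norm. By (20) and the invariance of $\eta$,

$$J_i^2\Theta_t(\xi,u)=(c_i+c'_i)\,\Theta_t(\xi,u)-2\sum_be^{w_bt}\,\Theta_t(R'^b\xi,R_bu).$$

By (21), the normalized expectation values in the state $\Theta_t(\xi,u)$ satisfy

$$e^{-wt}\langle J_i^2\rangle\to-2Q,\qquad e^{-wt}\langle H\rangle\to-\frac{\gamma_i}{r_i^2}\,Q, \tag{22}$$

where

$$Q=\sum_{w_b=w}\langle u',R'^bu'\rangle\,\langle u,R_bu\rangle .$$

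A discrete series is faithful on $\mathfrak g_i$. For suitable $u$ we therefore have $Q=\langle u',i\pi'(Y)u'\rangle$ with $0\neq Y\in\mathfrak g_i$, and $Q$ is not identically zero. It takes both signs unless $i\pi'(Y)$ is semidefinite.

Whether this can happen is decided by the classical argument on invariant cones [17]. The elements $Y\in\mathfrak g_i$ with $i\pi'(Y)\ge0$ form a closed, convex, invariant cone. It contains no line, by faithfulness. If it has a nonzero element, the average of that element over $K$ is thus nonzero and remains in the cone.

This average lies in the center of $\mathfrak k_i$, because $\mathfrak p_i$ has no $K$-fixed vectors. So $G_i$ is Hermitian, and a central generator of $\mathfrak k_i$ has semibounded discrete spectrum in $\pi'_i$. Its extreme eigenvectors are annihilated by $\mathfrak p^+$ or $\mathfrak p^-$, which makes $\pi'_i$ holomorphic or antiholomorphic.

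The same reasoning applies with $\pi$ and $\pi'$ exchanged. If either $\pi_i$ or $\pi'_i$ is neither holomorphic nor antiholomorphic, $Q$ takes both signs. By (22), $H$ is then unbounded in both directions.

In the remaining case both representations are holomorphic or antiholomorphic, but $\gamma_i$ has the wrong sign for their types. Section 4 shows that $\gamma_iJ_i^2$ is then bounded above. Choosing $Q\ne0$ in (22) forces $\gamma_iQ>0$, so $\langle H\rangle\to-\infty$. We arrive at the classification.

*The Hamiltonian is bounded below if and only if, in every simple factor, $G_i/K_i$ is Hermitian, $\pi_i$ and $\pi'_i$ are each holomorphic or antiholomorphic, and their types agree for $\gamma_i>0$ and differ for $\gamma_i<0$. In that case $H$ has compact resolvent. If some $\pi_i$ or $\pi'_i$ is of neither type, the spectrum is unbounded both above and below.*

For example, the groups $\mathrm{Spin}(2k,1)$ with $k\ge2$ have discrete series, and so define noncommutative compact hyperbolic manifolds. On none of these does $H$ have a ground state, for any constant field of the kind considered here.

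## 6 Concluding remarks

We have determined when the noncommutative Landau problem on a compact locally symmetric space has states, when it is stable, and what its spectrum is. The over-critical spectrum is explicit and, by (18), independent of the vacuum angles. The sub-critical spectrum is known to the same extent as the commutative one, which has no closed form in general. In particular, the questions raised in [4] about complementary series and the large genus limit are, by (15), exactly the corresponding questions for commutative surfaces.

For a product of simple groups the phase can be chosen separately in each factor. Since $\mathcal N(\sigma)$ factorizes, (12) also describes these mixed phases, including those on irreducible lattices. Their states correspond to automorphic forms that are holomorphic or antiholomorphic in the over-critical variables and of Maass type in the others.

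We have not treated quotients with cusps, nonconstant fields or the critical point $\gamma=0$. Our instability result concerns the quadratic Hamiltonian $-\frac12D^2$. It would be interesting to know whether adding higher Casimirs yields a useful stable model on non-Hermitian spaces.

## References

[1] V. P. Nair and A. P. Polychronakos, Phys. Lett. B 505 (2001) 267; D. Karabali, V. P. Nair and A. P. Polychronakos, hep-th/0111249.

[2] B. Morariu and A. P. Polychronakos, Nucl. Phys. B 610 (2001) 531.

[3] R. Iengo and R. Ramachandran, *Landau levels in the noncommutative $AdS_2$*, hep-th/0111200.

[4] B. Morariu and A. P. Polychronakos, *Quantum mechanics on noncommutative Riemann surfaces*, hep-th/0201070.

[5] J. Repka, Canad. J. Math. 31 (1979) 836; H. P. Jakobsen and M. Vergne, J. Funct. Anal. 34 (1979) 29.

[6] D. Bykov and V. Krivorol, *Holomorphic quantization in constant curvature backgrounds*, arXiv:2602.22984.

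[7] H. Adachi, G. Ishiki, S. Kanno and T. Matsumoto, *Laplacians on fuzzy Riemann surfaces*, arXiv:2103.09967.

[8] F. Rădulescu, *The Γ-equivariant form of the Berezin quantization of the upper half plane*, Mem. Amer. Math. Soc. 133 (1998).

[9] J. Yang, *Actions of cusp forms on holomorphic discrete series and von Neumann algebras*, arXiv:2010.00759.

[10] M. Adachi, *Weighted Bergman spaces of domains with Levi-flat boundary*, Trans. Amer. Math. Soc. 374 (2021); S. Lee and A. Seo, arXiv:2008.06942.

[11] A. W. Knapp, *Representation Theory of Semisimple Groups*, Princeton (1986); K.-H. Neeb, *Holomorphy and Convexity in Lie Theory*, de Gruyter (2000); J. Dixmier and P. Malliavin, Bull. Sci. Math. 102 (1978).

[12] M. Cowling and T. Steger, J. reine angew. Math. 420 (1991) 85.

[13] J. L. Romero and J. T. van Velthoven, *The density theorem for discrete series representations restricted to lattices*, arXiv:2003.08347.

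[14] F. Hirzebruch, *Automorphe Formen und der Satz von Riemann–Roch*, Symposium Internacional de Topología Algebraica (1958); R. P. Langlands, Amer. J. Math. 85 (1963) 99.

[15] J.-P. Demailly, *Complex Analytic and Differential Geometry*, Chapter VII.

[16] W. Schmid, Invent. Math. 9 (1969) 61; J. Faraut and A. Korányi, J. Funct. Anal. 88 (1990) 64.

[17] E. B. Vinberg, Funct. Anal. Appl. 14 (1980) 1.
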